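\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sh}{\mathbf{S}}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\per}[1]{\langle #1\rangle_L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Lax representations and conservation laws]{On gauge equivalence and conservation laws for matrix Lax representations of differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K60, 37K10}
\keywords{Differential-difference equations; matrix Lax representations; fake Lax pairs; gauge transformations; conservation laws}

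\begin{abstract}
We study $d\times d$ matrix Lax representations (MLRs) of evolutionary differential-difference equations with any number of components. The MLRs are rational in the dynamical variables and meromorphic in a parameter $\lambda$. A recent theorem of Igonin decides whether a MLR is gauge equivalent to a trivial one. We answer three further questions.
\begin{itemize}
\item When are two given MLRs gauge equivalent? We reduce this to linear relations for one matrix that is free of the dynamical variables.
\item Which autonomous MLRs yield infinitely many local conservation laws? All of them do, except those gauge equivalent to a block triangular form in which $\lambda$ enters each diagonal block only through a scalar factor.
\item How many conservation laws does one get? For $d\ge2$, their orders eventually have gaps of at most $d^2/4$. For $d=2$, every sufficiently large order occurs.
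\end{itemize}
The number of independent spectral invariants on the $L$-periodic lattice either stays at most $d$ or grows linearly along a sequence of periods. As applications, we obtain nonexistence results and lower bounds for the size of MLRs.
\end{abstract}

\maketitle

\section{Introduction}

A Lax pair is commonly accepted as evidence of integrability, although non-integrable equations can have Lax pairs too \cite{CN,Sak,BH}. For differential-difference equations, Igonin \cite{Ig1} characterized the Lax pairs that a gauge transformation makes trivial. Excluding these is not enough to ensure integrability. Here we solve the general gauge equivalence problem and determine which autonomous Lax pairs produce infinitely many conservation laws.

Fix $N\ge1$ and independent variables $u_\ell=(u^1_\ell,\dots,u^N_\ell)$, $\ell\in\ZZ$, where $u_\ell$ stands for $u(n+\ell,t)$. For a field $E\supset\CC$, let $K_E$ be the field of rational functions of these variables over $E$, and put $K=K_\CC$. The shift $\sh$ sends $u_\ell$ to $u_{\ell+1}$. We consider an equation and its total derivative
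\begin{equation}\label{eq}
\pd_t u=F,\qquad F\in K^N,\qquad\quad \Dt=\sum_{\ell,j}\sh^\ell(F^j)\,\pd_{u^j_\ell}.
\end{equation}
Let $\Omega$ be an algebraic closure of the field of meromorphic functions of $\lambda\in\CC$. Its elements are constants for $\sh$ and $\Dt$. Thus a matrix over $K_\Omega$ may depend on $\lambda$, while a matrix over $K$ does not.

\begin{definition}
A \emph{matrix Lax representation} (MLR) of \eqref{eq} is a pair $M\in\GL_d(K_\Omega)$, $U\in\Mat_d(K_\Omega)$ with
\[
\Dt(M)=\sh(U)M-MU.
\]
A \emph{gauge transformation} $G\in\GL_d(K_\Omega)$ replaces $M$ by $\sh(G)MG^{-1}$ and $U$ by $\Dt(G)G^{-1}+GUG^{-1}$. As in \cite{Ig1}, $M$ is \emph{of class $(0,p)$} if it involves no $u_\ell$ other than $u_0,\dots,u_p$. It is \emph{fake} if it is gauge equivalent to a matrix involving no $u_\ell$ at all.
\end{definition}

We write $M_k=\sh^k(M)$. Each $M_k$ is gauge equivalent to $M$ \cite[Lemma~1]{Ig1}, so we may always assume that $M$ is of class $(0,p)$ for some $p$. Explicit dependence on $n$ is allowed in Theorem~\ref{tequiv} and Remark~\ref{requiv}. Elsewhere all objects are autonomous.

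\begin{definition}
A matrix $M\in\GL_d(K_\Omega)$ is \emph{irreducible} if it is not gauge equivalent to a block triangular matrix with at least two diagonal blocks. It is \emph{degenerate} if it is gauge equivalent to a block triangular matrix (possibly with one block) whose diagonal blocks have the form
\begin{equation}\label{deg}
c_iM^{(i)},\qquad c_i\in\Omega^\times,\qquad M^{(i)}\in\GL_{d_i}(K).
\end{equation}
A MLR $(M,U)$ is degenerate if $M$ is.
\end{definition}

\begin{definition}
A function $\rho\in K$ is a \emph{conserved density} of \eqref{eq} if $\Dt\rho\in(\sh-1)K$. The variational derivatives of $\rho$ are $\delta^j\rho=\sum_\ell\pd_{u^j_0}\sh^\ell(\rho)$. The \emph{order} $\ord\rho$ is the largest $m>0$ such that some $\delta^j\rho$ depends on $u_m$, and is $0$ if there is no such $m$ (cf.\ \cite{Yam}).
\end{definition}

If $\ord\rho=m$, then $\delta^j\rho$ involves only $u_{-m},\dots,u_m$, by symmetry of second derivatives. Densities of distinct positive orders are linearly independent modulo the trivial densities $\CC+(\sh-1)K$.

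\begin{definition}
Put $K^{(L)}_E=E(u_0,\dots,u_{L-1})$ and $K^{(L)}=K^{(L)}_\CC$. Let $\pi_L$ be the substitution $u_\ell\mapsto u_{\ell\bmod L}$. It is defined on every fraction whose denominator it does not annihilate, and it is injective on functions of $L$ consecutive $u_\ell$. When $\pi_L(\rho)$ and $\pi_L(M^{\pm1})$ are defined, set
\[
\per\rho=\sum_{k=0}^{L-1}\pi_L(\sh^k\rho),\qquad\quad T_L=T_L(M)=\pi_L(M_{L-1}\cdots M_1M_0).
\]
A vector field on $\CC^{NL}$ with coefficients in $K^{(L)}$ is \emph{isospectral} for $M$ if it annihilates the characteristic polynomial of $T_L$. Such fields form a vector space over $K^{(L)}$. Its codimension $\ind_L(M)$ is the number of functionally independent spectral invariants of $T_L$. An eigenvalue of $T_L$ is \emph{separated} if it is the product of an element of $\Omega$ and a function algebraic over $K^{(L)}$.
\end{definition}

Put $\gamma(d)=\max\big(1,\lfloor d^2/4\rfloor\big)$. Section~\ref{sgen} contains the following results.
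\begin{itemize}
\item Theorem~\ref{tequiv} is a necessary and sufficient condition for gauge equivalence of two matrices $M$ and $\widetilde M$, and it gives all gauge transformations between them. The case where $\widetilde M$ is free of the $u_\ell$ was settled in \cite[Theorem~3]{Ig1}. For general $\widetilde M$, necessary conditions were found in \cite{Ig2}.

\item Theorem~\ref{tmain} is the main result. An equation with a nondegenerate $d\times d$ MLR has a conserved density of order in $[m,m+\gamma(d))$ for every large $m$. Its $L$-periodic reduction has at least $L/(2\gamma(d)+1)-O(1)$ independent first integrals. Nothing is assumed about the poles or leading terms of $M$, and no Hamiltonian structure is used.

\item Theorem~\ref{tdich} shows that nondegeneracy is exactly the condition under which $\ind_L(M)$ is unbounded. It also gives a test: $M$ is nondegenerate if and only if some $T_L$ has an eigenvalue that is not separated.
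\end{itemize}

In Section~\ref{sex} we apply these theorems to an equation from \cite{Ig1} and to scalar lattices. There we also exhibit a non-fake MLR with a nonremovable parameter whose equation has no conserved density of order greater than $1$. So neither the property tested in \cite{Ig1} nor the one tested in \cite{Ig2} can replace nondegeneracy in Theorem~\ref{tmain}.

\begin{remark}
Our densities are constructed by formal diagonalization. This method comes from \cite{DS} and was developed for lattice equations by Habibullin and Yangubaeva \cite{HY}, Habibullin and Poptsova \cite{HP}, and Mikhailov \cite{Mik}. It requires a special form of the Lax matrix near a singular value of $\lambda$, and the existence of such a form is left open in \cite{HP}. Nontriviality of the densities obtained from a Lax operator is usually checked for each family of operators separately (see, e.g., \cite{Car}). Similarly, the number of independent spectral invariants of periodic reductions has been examined case by case \cite{KQ}. What is new here, to our knowledge, is that a suitable form exists in general (Lemmas~\ref{lmov} and~\ref{lplace}) and that the resulting densities have unbounded order with bounded gaps (Lemma~\ref{lden}).

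Several auxiliary ideas are borrowed. The proof of Theorem~\ref{tequiv} is an algebraic version of arguments from non-abelian Liv\v{s}ic theory \cite{Par,Sch}. The trace argument in Lemma~\ref{lloop} is standard (see \cite{Bass}), and so is the rescaling of a difference operator by a slope of its Newton polygon (see \cite{Ked}).
\end{remark}

\section{General results on gauge equivalence and conserved densities}
\label{sgen}

Let $E\supset\CC$ be a field of constants. Let $\Bbbk$ be either $E$ or $E(n)$, where $\sh(n)=n+1$, and let $M\in\GL_d(K_\Bbbk)$ be of class $(0,p)$. For $a\in\CC^{Np}$, put
\[
P=(M_{-1}\cdots M_{-p})\big|_{(u_{-p},\dots,u_{-1})=a},\qquad
Q=(M_{p-1}\cdots M_0)\big|_{(u_p,\dots,u_{2p-1})=a}.
\]
We call $a$ a \emph{base point} if each factor and its inverse remain defined under the indicated substitution. A generic $a$ is a base point. The matrices $P$ and $Q$ involve only $u_0,\dots,u_{p-1}$. Setting
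\[
H=QP,\qquad\quad H'=\sh(Q)MP,
\]
we obtain
\begin{equation}\label{nf}
\sh(Q)MQ^{-1}=H'H^{-1}.
\end{equation}
In the autonomous case with $p\ge1$, the matrices $H$ and $H'$ are $T_{2p}$ and $T_{2p+1}$ evaluated on the periods $(a,u_0,\dots,u_{p-1})$ and $(a,u_0,\dots,u_p)$.

\begin{theorem}\label{tequiv}
Let $M,\widetilde M\in\GL_d(K_\Bbbk)$ be of class $(0,p)$, and let $a$ be a base point for both. The matrices $G\in\GL_d(K_\Bbbk)$ with $\widetilde M=\sh(G)MG^{-1}$ are exactly the matrices $G=\widetilde P\,\sh^{-p}(g)\,P^{-1}$, where $g\in\GL_d(\Bbbk)$ satisfies
\begin{equation}\label{crit}
\sh^p(g)\,H=\widetilde H\,\sh^{-p}(g),\qquad\quad
\sh^{p+1}(g)\,H'=\widetilde H'\,\sh^{-p}(g).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\sh(G)M=\widetilde MG$. As in the proof of \cite[Theorem~1]{Ig1}, $G$ involves only $u_0,\dots,u_{p-1}$. Indeed, if the last variable in $G$ were $u_k$ with $k\ge p$, then $\sh(G)$ would depend on $u_{k+1}$, while $\widetilde MGM^{-1}$ would not. If the first variable were $u_k$ with $k<0$, then $G$ would depend on it, while $\widetilde M^{-1}\sh(G)M$ would not.

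Iterating the relation gives
\[
G\,M_{-1}\cdots M_{-p}=\widetilde M_{-1}\cdots\widetilde M_{-p}\,\sh^{-p}(G),\qquad
\sh^p(G)\,M_{p-1}\cdots M_0=\widetilde M_{p-1}\cdots\widetilde M_0\,G.
\]
By the first identity, $g=G|_{(u_0,\dots,u_{p-1})=a}$ is defined and invertible. Substituting $a$, we get $GP=\widetilde P\,\sh^{-p}(g)$ and $\sh^p(g)Q=\widetilde QG$. These equalities and $\sh(G)M=\widetilde MG$ imply \eqref{crit}.

Conversely, let $g$ satisfy \eqref{crit}, and put $G=\widetilde P\,\sh^{-p}(g)P^{-1}$. The first relation says that $G=\widetilde Q^{-1}\sh^p(g)Q$. The second one then gives
\[
\sh(G)M=\sh(\widetilde Q)^{-1}\sh^{p+1}(g)H'P^{-1}
=\sh(\widetilde Q)^{-1}\widetilde H'\,\sh^{-p}(g)P^{-1}=\widetilde MG.\qedhere
\]
\end{proof}

\begin{remark}\label{requiv}
For $\Bbbk=E$, relations \eqref{crit} say that $(H,H')$ and $(\widetilde H,\widetilde H')$ are conjugate by one constant matrix. This is a finite system of linear algebraic equations for $g$. For equivalence of the pairs $(M,U)$ and $(\widetilde M,\widetilde U)$, one adds the relation $\Dt(G)+GU=\widetilde UG$, which is also linear in $g$.

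By \eqref{nf} and \eqref{crit}, $M$ is fake if and only if $H$ and $H'$ are free of the $u_\ell$. The theorem also covers removability of the parameter, because $\lambda$ can be removed from $M$ if and only if $M$ is gauge equivalent to $M|_{\lambda=\lambda_0}$ for generic $\lambda_0$.
\end{remark}

From now on everything is autonomous.

\begin{lemma}\label{lsum}
\textup{(i)} If $f\in K$ and $\per f=0$ for all large $L$, then $f\in(\sh-1)K$.

\textup{(ii)} Let $\rho^1,\dots,\rho^s\in K$ have distinct positive orders, all at most $m$. If $L\ge 2m+s$ and the $\pi_L(\rho^i)$ are defined, then $\per{\rho^1},\dots,\per{\rho^s}$ are functionally independent.
\end{lemma}

\begin{proof}
(i) After a shift, $M=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ is of class $(0,p)$. For large $p$ we have $H=H'=1$. Since $Q=\left(\begin{smallmatrix}1&J\\0&1\end{smallmatrix}\right)$ with $J\in K$, formula \eqref{nf} gives $f=J-\sh(J)$.

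(ii) Let $W_k\subset K^s$ be the span of the vectors $\sh^\ell(\delta^j\rho^1,\dots,\delta^j\rho^s)$ with $0\le\ell<k$ and $1\le j\le N$. If $W_{k+1}=W_k$, then $W_k$ is $\sh$-stable. Its reduced echelon basis is then fixed by $\sh$, and so has complex entries. No nontrivial complex combination of the $\rho^i$ has zero variational derivatives, so in this case $W_k=K^s$. It follows that $W_s=K^s$.

The vectors spanning $W_s$ involve only $u_{-m},\dots,u_{m+s-1}$, so $\pi_L$ preserves their rank. Finally, $\pd_{u^j_\ell}\per\rho=\pi_L(\sh^\ell\delta^j\rho)$ by the chain rule.
\end{proof}

\begin{remark}\label{riso}
In characteristic zero, an element algebraic over the constants of a derivation is itself a constant. Hence a vector field is isospectral if and only if it annihilates all eigenvalues of $T_L$. For large $L$, this property is unchanged by a gauge transformation and by multiplication of $M$ by an element of $\Omega^\times$. It passes from a block triangular matrix to its diagonal blocks.

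If $(M,U)$ is a MLR of \eqref{eq}, then for large $L$ the vector field $\Dt^{(L)}$ of the $L$-periodic reduction of \eqref{eq} is isospectral, because $\Dt^{(L)}(T_L)=[\pi_L(U),T_L]$.
\end{remark}

Let $M\in\GL_d(K_\Omega)$ be of class $(0,p)$ with $p\ge1$. Fix any nonempty Zariski open set $\mathcal W\subset\CC^{N(p+1)}$ on which $M^{\pm1}$ are defined. A finite or infinite sequence of points of $\CC^N$ is \emph{admissible} if every $p+1$ consecutive terms form a point of $\mathcal W$.

Fix $a\in\CC^{Np}$. A \emph{loop} is an admissible sequence of length $L+p$, with $L\ge2p$, that begins and ends with the block $a$. Its \emph{holonomy} is the value of $M_{L-1}\cdots M_0$ on it, which is a value of $T_L$. Two loops glued along $a$ form a loop, so the holonomies form a semigroup $\Sigma$. We take $a$ generic, so that loops with $L=2p$ and $L=2p+1$ exist. Then $a$ is a base point, and $\Sigma$ contains the values of $H$ and $H'$ on Zariski dense sets.

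\begin{lemma}\label{lloop}
Let $M$ be irreducible.

\textup{(i)} The semigroup $\Sigma$ spans $\Mat_d(\Omega)$.

\textup{(ii)} If $\tr T_L\in K^{(L)}$ for all large $L$, then $M$ is gauge equivalent to a matrix over $K$.
\end{lemma}

\begin{proof}
(i) A $\Sigma$-invariant subspace of $\Omega^d$ is invariant under $H'H^{-1}$. By \eqref{nf} and irreducibility, it is $0$ or $\Omega^d$. Now apply Burnside's theorem.

(ii) Enlarge $p$ so that the hypothesis holds for $L\ge2p$. Then every element of $\Sigma$ has complex trace. Choose a basis of $\Mat_d(\Omega)$ in $\Sigma$. The complex span $\mathcal A$ of $\Sigma\cup\{1\}$ is an algebra containing this basis. It lies in the complex span of the dual basis with respect to the trace form. Thus $\dim_\CC\mathcal A=d^2$ and $\mathcal A\otimes_\CC\Omega=\Mat_d(\Omega)$. Hence $\mathcal A\cong\Mat_d(\CC)$, and by the Skolem--Noether theorem a constant gauge transformation makes $\Sigma\subset\GL_d(\CC)$.

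Each entry $f/q$ of $H$ or $H'$, where $f,q$ are polynomials over $\Omega$, now takes complex values on a Zariski dense set of complex points. Apply to the coefficients a $\CC$-linear map $\phi\colon\Omega\to\CC$ with $\phi(q)\ne0$. This gives $f/q=\phi(f)/\phi(q)\in K$. So the matrix \eqref{nf} has entries in $K$.
\end{proof}

An irreducible polynomial over $\Omega$ is \emph{movable} if it is not proportional to a polynomial over $\CC$. An example is $\lambda-u^1_0$. Irreducible complex polynomials remain irreducible over $\Omega$, so a movable polynomial divides no nonzero complex polynomial. We say that $M$ \emph{has movable poles} if, for infinitely many $L$, one of the functions $\tr T_L$, $\det T_L$, $1/\det T_L$ has a pole along a movable polynomial.

\begin{lemma}\label{lmov}
If $M$ has movable poles, then there is a nonconstant $I\in K$ such that, for infinitely many $L$, every isospectral field annihilates $\pi_L(\sh^kI)$ for all $k\in\ZZ$.
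\end{lemma}

\begin{proof}
Let $M$ be of class $(0,p)$ and let $L>p$. The three functions are invariant under the cyclic shift. Their poles lie along cyclic shifts of the finitely many irreducible factors of the denominators of $M^{\pm1}$. So there is one movable $q\in\Omega[u_0,\dots,u_p]$ that occurs as a pole for infinitely many $L$.

The fraction field $\mathcal F$ of $\Omega[u_0,\dots,u_p]/(q)$ contains both $\Omega$ and $K_0=\CC(u_0,\dots,u_p)$. The relation $q=0$ shows that some $\omega_1,\dots,\omega_s\in\Omega$ are linearly independent over $\CC$ but dependent over $K_0$ in $\mathcal F$. Take $s$ minimal. Then
\begin{equation}\label{rel}
\omega_1+I_2\omega_2+\dots+I_s\omega_s=0\quad\text{in }\mathcal F,\qquad I_i\in K_0,
\end{equation}
and some $I_i$ is nonconstant. Call it $I$.

Let $L$ be one of the periods above, and let $\xi$ be isospectral. The coefficients of $\xi$ belong to the local ring $\mathcal O_q\subset K^{(L)}_\Omega$, so $\xi$ preserves this ring. Moreover, $\xi$ annihilates a function $q^{-e}f$, where $e\ge1$ and $f$ is a unit of $\mathcal O_q$. Thus $e\,\xi(q)=q\,\xi(f)/f\in q\mathcal O_q$. Therefore $\xi$ induces a derivation of the residue field $\mathcal F(u_{p+1},\dots,u_{L-1})$ that vanishes on $\Omega$.

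Applying it to \eqref{rel} gives $\sum_{i\ge2}\xi(I_i)\omega_i=0$. By minimality, $\omega_2,\dots,\omega_s$ are independent over $K_0$, and hence over $K_0(u_{p+1},\dots,u_{L-1})=K^{(L)}$. So $\xi(I)=0$. The cyclic shift preserves the space of isospectral fields, which gives the claim for all $k$.
\end{proof}

A \emph{place} is a $\CC$-embedding of a finitely generated subextension $E$ of $\Omega/\CC$ into $\CC((z))$. For $E=\CC(\lambda)$, an example is the Laurent expansion at a point. A place extends to embeddings $K_E\subset K((z))$ and $K_E^{(L)}\subset K^{(L)}((z))$, compatible with shifts and derivatives in the $u_\ell$. We denote the $z$-adic valuation by $\val$.

The \emph{companion matrix} with coefficients $b_0,\dots,b_{d-1}$ has ones just above the diagonal, last row $(b_0,\dots,b_{d-1})$, and zeros elsewhere. It represents the equation $\sh^d\psi=\sum_ib_i\sh^i\psi$.

\begin{lemma}\label{lplace}
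Let $M$ be irreducible and nondegenerate, without movable poles. Then, for some $c\in\Omega^\times$, the matrix $cM$ is gauge equivalent to a companion matrix of class $(0,p)$, $p\ge1$, with the following property: at some place, $\val b_0=0$ and $\val b_i<0$ for some $i$.
\end{lemma}

\begin{proof}
Grouping the irreducible factors of $\det M$ into shift orbits, write
\[
\det M=c_0\,f\,\frac{\sh(\varphi)}{\varphi}\prod_iq_i^{e_i},\qquad c_0\in\Omega^\times,\quad f\in K^\times,\quad\varphi\in K_\Omega^\times.
\]
Here the $q_i$ are movable, and none is proportional to a shift of another. For large $L$, the polynomials $\pi_L(\sh^kq_i)$, $0\le k<L$, are pairwise non-proportional. Since $M$ has no movable poles, all $e_i$ vanish. Multiplying $M$ by $c_0^{-1/d}$, we get $\det M=f\,\sh(\varphi)/\varphi$. Gauge transformations preserve this form of the determinant.

Take a nonzero row $v_0$ and set $v_{i+1}=\sh(v_i)M$. A proper nonzero subspace stable under $v\mapsto\sh(v)M$ would make $M$ reducible. Hence $v_0,\dots,v_{d-1}$ form a basis. The matrix with these rows transforms $M$ into a companion matrix. After a shift, we may assume that $M$ is a companion matrix of class $(0,p)$, with $b_0=\pm f\,\sh(\varphi)/\varphi$.

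By Lemma~\ref{lloop}(ii), there are arbitrarily large $L>p$ with $\tr T_L\notin K^{(L)}$. Choose one for which $\tr T_L$ has no movable pole. Then $\tr T_L=f_1/f_2$, where $f_2$ is a complex polynomial and the polynomial $f_1$ has a coefficient $\omega\in\Omega\setminus\CC$.

Let $E$ be generated over $\CC$ by the coefficients of $f_1$, $\varphi$ and the $b_i$. Complete $\omega$ to a transcendence basis of $E$. Send $\omega$ to $z^{-1}$, and send the other basis elements to Laurent series algebraically independent over $\CC(z)$. By Puiseux's theorem, this extends to an embedding of $E$ into some $\CC((z^{1/e}))$. Renaming $z^{1/e}$ as $z$, we obtain a place with $\val\omega<0$.

The shift preserves $\val$, so $\val b_0=0$. If all $\val b_i$ were nonnegative, we would have $\val\tr T_L\ge0$, because $\pi_L$ merely renames the variables in each $M_k$. But $\val\tr T_L=\val f_1<0$.
\end{proof}

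The next lemma is the central step. Its proof uses Chevalley's theorem: over a field of characteristic zero, the tensor product of finite-dimensional semisimple representations of any group is semisimple (see \cite{Ser}).

\begin{lemma}\label{lden}
Let $M$ be an irreducible companion matrix of class $(0,p)$, $p\ge1$. Suppose that, at some place, $\val(b_i)/(d-i)<\val(b_0)/d$ for some $i$. Then there are $r\in\{1,\dots,d-1\}$ and $\rho_1,\rho_2,\ldots\in K$ with the following properties.

\textup{(i)} For all $L>p$ and $k\ge1$, the sum $\per{\rho_k}$ is defined and is annihilated by every isospectral field.

\textup{(ii)} For every $m>p$, there is $k$ such that $m\le\ord\rho_k<m+r(d-r)$.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Put $\kappa=\min_i\val(b_i)/(d-i)$ and $b_i'=z^{-\kappa(d-i)}b_i$. After substituting a power of $z$ for $z$, we may assume that $\kappa$ and all finite $\val b_i'$ are integer multiples of $d$. All $\val b'_i$ are nonnegative. Let $i_0$ be the least index with $\val b'_{i_0}=0$. The hypothesis says that $i_0\ge1$. Put $r=d-i_0$ and
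\[
\widehat M=z^{-\kappa}ZMZ^{-1},\qquad Z=\operatorname{diag}\big(z^{\max(i_0-i,0)-\kappa i}\big)_{i=0}^{d-1}.
\]
The $(i,i+1)$ entry of $\widehat M$ is $z$ for $i<i_0$ and $1$ for $i\ge i_0$. The last row has entries $z^{-\max(i_0-i,0)}b_i'$, which are divisible by $z$ for $i<i_0$. Listing the last $r$ basis vectors first, we get
\[
\widehat M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad A\in\GL_r(K[[z]]),\qquad B,C,D\equiv0\pmod z.
\]

Let $h\in\CC[u_0,\dots,u_p]$ be the product of the lowest $z$-coefficients of the numerators and denominators of the nonzero $b_i$. Let $R\subset K$ be the algebra generated by all $u^j_\ell$ and all $\sh^k(h)^{-1}$. Then $\widehat M$ and $A^{-1}$ have entries in $R[[z]]$. We use two subalgebras of $R$. The algebra $R_-$ has the generators with $\ell\le p-1$ and $k\le-1$, and $R_+$ has those with $\ell\ge0$ and $k\ge0$.

\emph{Step 2: the densities.} Consider the equations
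\[
X=\sh^{-1}\big((C+DX)(A+BX)^{-1}\big),\qquad
Y=(A+\sh(Y)C)^{-1}(B+\sh(Y)D).
\]
Their right-hand sides are $z$-adic contractions on $(d-r)\times r$ matrices over $zR_-[[z]]$ and on $r\times(d-r)$ matrices over $zR_+[[z]]$, respectively. So each equation has a unique solution there.

Let $\mathcal M$, $x$, $y$ be the $r$th exterior powers of $\widehat M$, $\binom{1}{X}$, $(1\ \,Y)$. Thus $x$ is a column and $y$ is a row. Put
\[
\mu=\det(A+BX),\qquad \nu=\det(A+\sh(Y)C),\qquad \tau=yx.
\]
These are units of $R[[z]]$, and the equations for $X$ and $Y$ give
\begin{equation}\label{eig}
\mathcal Mx=\mu\,\sh(x),\qquad \sh(y)\mathcal M=\nu y,\qquad \mu\,\sh(\tau)=\nu\tau.
\end{equation}
If $\mathbf e$ is the exterior product of the first $r$ basis vectors, then
\begin{equation}\label{modz}
x\equiv\mathbf e,\qquad y\equiv\mathbf e^{T},\qquad \tau\equiv1,\qquad\mathcal M\equiv\mu\,\mathbf e\mathbf e^{T}\pmod z.
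\end{equation}
Define $\rho_k\in R$ by
\[
\mu=\mu_0\exp\sum_{k\ge1}\rho_kz^k,\qquad\mu_0=\det A|_{z=0}.
\]

For $L>p$, the map $\pi_L$ is defined on $R[[z]]$. By \eqref{eig}, the product $\prod_{k=0}^{L-1}\pi_L(\sh^k\mu)$ is an eigenvalue of $\Lambda^rT_L(\widehat M)$. An isospectral field acts on $K^{(L)}((z))$ coefficientwise and annihilates the characteristic polynomial of this matrix. Hence it annihilates the eigenvalue. Taking the logarithmic derivative proves (i).

\emph{Step 3: second derivatives.} Let $\alpha<0$ and $\beta\ge p$, and abbreviate $\pd_\alpha=\pd_{u^j_\alpha}$, $\pd_\beta=\pd_{u^i_\beta}$. By construction, $\pd_\beta x=0$ and $\pd_\alpha y=0$. Also, $\pd_\beta\sh^\ell\mu=0$ for $\ell<0$, and $\pd_\alpha\sh^\ell\nu=0$ for $\ell\ge0$. We claim that
\begin{equation}\label{hess}
\sum_{\ell\in\ZZ}\pd_\alpha\pd_\beta\,\sh^\ell\log\mu
=\pd_\alpha\pd_\beta\log\tau
=\tau^{-1}(\pd_\beta y)\,\zeta^j_\alpha,
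\end{equation}
where
\[
\zeta^j_\alpha=\pd_\alpha x-\tau^{-1}(y\,\pd_\alpha x)\,x\ \in\ \ker y.
\]
The sum is finite at each power of $z$, and the terms with $\ell<0$ vanish. For $\ell\ge0$, substitute $\log\mu=\log\nu+\log\tau-\sh\log\tau$. The sum then telescopes to $\pd_\alpha\pd_\beta\log\tau$, since any fixed coefficient of $\sh^\ell\log\tau$ is free of $u_\alpha$ for large $\ell$. The second equality follows by differentiating $\tau=yx$.

Take $\beta=p$ and $\alpha=p-m$ with $m>p$. The factor $\mu_0$ involves only $u_0,\dots,u_p$ and so does not contribute. We obtain
\begin{equation}\label{hess2}
\sum_{k\ge1}z^k\,\sh^{p-m}\big(\pd_{u^i_m}\delta^j\rho_k\big)=\tau^{-1}(\pd_{u^i_p}y)\,\zeta^j_{p-m}.
\end{equation}

\emph{Step 4: bounded gaps.} The map $\theta(v)=\sh^{-1}(\mu^{-1}\mathcal Mv)$ is a semilinear bijection of $\Lambda^rK((z))^d$. By \eqref{eig}, it fixes $x$ and preserves $\ker y$. For $\alpha<0$ we have $\pd_\alpha\mathcal M=0$. Differentiating $\mathcal Mx=\mu\sh(x)$ therefore shows that $\theta(\pd_\alpha x)-\pd_{\alpha-1}x$ is a multiple of $x$. Hence
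\[
\theta(\zeta^j_\alpha)=\zeta^j_{\alpha-1}.
\]
By \eqref{modz}, $\theta$ raises the valuation of every nonzero vector of $\ker y$ by at least $1$.

For $m>p$, let $V_m\subset\Lambda^rK[[z]]^d$ be the $K[[z]]$-module generated by all $\zeta^j_{p-m'}$ with $m'\ge m$. Then $\theta V_m=V_{m+1}\subset V_m$, so the $V_m$ are free modules of one and the same rank $s$. Each $\pd_\alpha x$ is a linear combination of the derivatives of $x$ with respect to the $r(d-r)$ entries of $X$. Hence $s\le r(d-r)$.

Since $\theta$ raises valuations, some power of $\theta$ maps $V_m$ into $zV_m$. Thus $\theta$ induces a nilpotent semilinear map of the $s$-dimensional $K$-space $V_m/zV_m$. The images of its powers decrease strictly until they vanish, so its $s$th power is zero. Therefore
\begin{equation}\label{gap}
V_{m+r(d-r)}\subset zV_m.
\end{equation}

Let $\mathcal I_m=\sum_i(\pd_{u^i_p}y)V_m$. This is the ideal of $K[[z]]$ generated by the series \eqref{hess2} for all $i,j$ and all $m'\ge m$ in place of $m$. Suppose that $\mathcal I_m\neq0$. Then $\mathcal I_m=(z^k)$ with $k\ge1$, and $\mathcal I_{m+r(d-r)}\subset(z^{k+1})$ by \eqref{gap}. By \eqref{hess2}, some $\delta^j\rho_k$ depends on a variable $u_{m'}$ with $m'\ge m$, and none depends on $u_{m'}$ with $m'\ge m+r(d-r)$. This is (ii). It remains to prove that $\mathcal I_m\ne0$.

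\emph{Step 5: nonvanishing.} Suppose that $\mathcal I_m=0$. The modules $V_m\subset V_{p+1}$ have equal rank, so $\mathcal I_{p+1}=0$. Thus the left-hand side of \eqref{hess} vanishes for $\beta=p$ and all $\alpha<0$. Applying shifts, we see that it vanishes whenever $\beta-\alpha>p$. Hence
\begin{equation}\label{sep}
\pd_\alpha\pd_\beta\log\tau=0\qquad\text{for all }\alpha<0,\ \beta\ge p.
\end{equation}

We now use admissible sequences for $\mathcal W=\{h\ne0\}$. Elements of $R[[z]]$ can be evaluated on them. Let $\Gamma\subset\GL_d(\CC((z)))$ be the group generated by the holonomies of loops for $\widehat M$. Up to scalar factors and a fixed conjugation, these are the holonomies for $M$. By Lemma~\ref{lloop}(i), they include $d^2$ linearly independent matrices. So $\Gamma$ acts irreducibly on $\CC((z))^d$.

Let $\mathfrak a$ run over the admissible sequences $(u_\ell)_{\ell\le p-1}$ that end with the block $a$. Let $\mathfrak b$ run over the admissible sequences $(u_\ell)_{\ell\ge0}$ that begin with $a$. Write $x_{\mathfrak a}$ and $y_{\mathfrak b}$ for the values of $x$ and $y$. Any $\mathfrak a$ and $\mathfrak b$ glue to an admissible sequence, on which $\tau$ takes the value $y_{\mathfrak b}x_{\mathfrak a}\neq0$.

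By \eqref{sep}, each coefficient $f$ of $\log\tau$ satisfies
\[
f(\mathfrak a,\mathfrak b)+f(\mathfrak a',\mathfrak b')=f(\mathfrak a,\mathfrak b')+f(\mathfrak a',\mathfrak b).
\]
Indeed, this is an identity of rational functions when the four arguments share $u_0,\dots,u_{p-1}$, and its denominators are products of shifts of $h$. Exponentiating, we find that the matrix $(y_{\mathfrak b}x_{\mathfrak a})$ has rank one.

Let $\mathcal X\subset\Lambda^r\CC((z))^d$ be the span of the $x_{\mathfrak a}$, and let $\mathcal X_0\subset\mathcal X$ be the common kernel of the $y_{\mathfrak b}$. Then $\dim\mathcal X/\mathcal X_0=1$. Consider a loop with holonomy $\sigma$. By \eqref{eig}, appending it to $\mathfrak a$ replaces $x_{\mathfrak a}$ by a nonzero multiple of $(\Lambda^r\sigma)x_{\mathfrak a}$. Prepending it to $\mathfrak b$ replaces $y_{\mathfrak b}$ by a nonzero multiple of $y_{\mathfrak b}(\Lambda^r\sigma)$. So $\mathcal X$ and $\mathcal X_0$ are $\Gamma$-invariant. By Chevalley's theorem, $\mathcal X=\mathcal X_0\oplus\mathcal L$ for a $\Gamma$-invariant line $\mathcal L$.

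Fix one loop, with holonomy $\sigma$, and let $x_*$ be the value of $x$ on its periodic repetition. Then $(\Lambda^r\sigma)x_*=\chi x_*$, where $\chi$ is a unit of $\CC[[z]]$. By \eqref{modz}, $\Lambda^r\sigma$ has rank one modulo $z$, so the eigenvalue $\chi$ is simple. Since $x_*\notin\mathcal X_0$, the element $\sigma$ acts on $\mathcal L\cong\mathcal X/\mathcal X_0$ by $\chi$. Hence $x_*$ spans $\mathcal L$.

But $x_*$ is the exterior product of $r$ independent vectors. Their span is then a $\Gamma$-invariant subspace of dimension $r$, where $0<r<d$. This contradicts irreducibility.
\end{proof}

\begin{theorem}\label{tmain}
Suppose that equation \eqref{eq} has a nondegenerate $d\times d$ MLR, and let $\gamma=\max(1,\lfloor d^2/4\rfloor)$. Then there are constants $m_0$ and $C_0$ with the following properties.
\begin{itemize}
\item For every $m\ge m_0$, equation \eqref{eq} has a conserved density $\rho\in K$ with
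\[
m\le\ord\rho<m+\gamma.
\]
In particular, for $d\le2$ there are conserved densities of all sufficiently large orders.
\item For all large $L$, the $L$-periodic reduction of \eqref{eq} has at least $L/(2\gamma+1)-C_0$ functionally independent rational first integrals.
\end{itemize}
\end{theorem}

\begin{proof}
Bring $M$ to a block triangular form with irreducible diagonal blocks. At least one block $M'$ is nondegenerate. By Remark~\ref{riso}, for large $L$ every field isospectral for $M$ is isospectral for $M'$. This applies in particular to $\Dt^{(L)}$.

\emph{Case 1: $M'$ has movable poles.} Take $I$ from Lemma~\ref{lmov}. Then $\pi_L(\Dt I)=0$ for infinitely many $L$, so $\Dt I=0$. Let $u_\alpha$ and $u_\beta$ be the first and last variables in $I$. For $k\ge1$, the conserved density $I\cdot\sh^k(I)$ has a nonzero mixed derivative in its extreme variables $u_\alpha$ and $u_{\beta+k}$. Its order is therefore $\beta-\alpha+k$.

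The functions $\pi_L(\sh^kI)$ with $0\le k<L-\beta+\alpha$ are first integrals of the periodic reduction. They are independent, because each involves a variable absent from the preceding ones.

\emph{Case 2: $M'$ has no movable poles.} Apply Lemma~\ref{lplace} to $M'$, and then Lemma~\ref{lden}. There is $L_0$, independent of $k$, such that
\[
\per{\Dt\rho_k}=\Dt^{(L)}\per{\rho_k}=0\qquad\text{for all }L\ge L_0.
\]
By Lemma~\ref{lsum}(i), every $\rho_k$ is a conserved density. If $M'$ has size $d'$, then $r(d'-r)\le\gamma$. So Lemma~\ref{lden}(ii) gives the first assertion with $m_0=p+1$.

Put $s=\lfloor(L-2m_0)/(2\gamma+1)\rfloor$. For $i=0,\dots,s-1$, choose a density $\rho_k$ with order in $[m_0+i\gamma,\,m_0+(i+1)\gamma)$. Since $L\ge2(m_0+s\gamma)+s$, Lemma~\ref{lsum}(ii) shows that the $s$ corresponding integrals $\per{\rho_k}$ are independent.
\end{proof}

\begin{theorem}\label{tdich}
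For $M\in\GL_d(K_\Omega)$, the following properties are equivalent.
\begin{itemize}
\item[(a)] $M$ is degenerate.
\item[(b)] For every $L$ such that $T_L$ is defined, all eigenvalues of $T_L$ are separated.
\item[(c)] $\ind_L(M)\le d$ for all large $L$.
\item[(d)] $\limsup_{L\to\infty}\ind_L(M)/L<1/(2\gamma(d)+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Take the blocks \eqref{deg}. For large $k$, the characteristic polynomial of $T_{kL}(M)$ is the product of those of the matrices $c_i^{kL}T_{kL}(M^{(i)})$. Its coefficients lie in the local ring of the linear subspace of $L$-periodic sequences. This ring is integrally closed, so it also contains the coefficients of the monic factors. Restricting to the subspace, we see that the eigenvalues of $T_L^k$ are separated. Hence so are those of $T_L$.

(b)$\Rightarrow$(c). Isospectrality is a system of linear equations over $K^{(L)}$ for the coefficients of a vector field. The field $K^{(L)}_\Omega$ is linearly disjoint over $K^{(L)}$ from the algebraic closure of $K^{(L)}$. So the rank of the system does not change if algebraic coefficients are allowed. Write the eigenvalues as $\omega_if_i$, with $\omega_i\in\Omega$ and $f_i$ algebraic over $K^{(L)}$. The $d$ linear conditions $\xi(f_i)=0$ imply that $\xi$ is isospectral.

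(c)$\Rightarrow$(d) is clear.

(d)$\Rightarrow$(a). Let $M$ be nondegenerate, and consider the two cases in the proof of Theorem~\ref{tmain}. The functions $\pi_L(\sh^kI)$ and $\per{\rho_k}$ were constructed, and shown to be independent, using $M$ alone. They are annihilated by all isospectral fields, for infinitely many $L$ in Case~1 and for all large $L$ in Case~2. So (d) fails.
\end{proof}

\begin{remark}
Linear growth is the fastest possible, since $\ind_L(M)\le NL$. The upper limit in (d) cannot be replaced by a lower limit. For $M=\left(\begin{smallmatrix}0&q\\1/q&0\end{smallmatrix}\right)$ with $q=\lambda-u^1_0$, the eigenvalue $(\lambda-u^1_1)/(\lambda-u^1_0)$ of $T_2$ is not separated. Yet for odd $L$ one has $\tr T_L=0$ and $\det T_L=-1$, so that $\ind_L(M)=0$.
\end{remark}

\section{Conserved densities and matrix Lax representations of particular equations}
\label{sex}

A separated eigenvalue $\mu$ satisfies $\pd_\lambda\pd_{u^j_\ell}\log\mu=0$. By Theorem~\ref{tdich}, one eigenvalue violating this, for one period $L$, proves that $M$ is nondegenerate.

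\subsection{A two-component example}

The equation
\begin{equation}\label{two}
\pd_tv=\frac{v_0w_0}{w_1},\qquad\quad\pd_tw=w_0\Big(c-\frac{v_0}{v_{-1}}\Big),\qquad c\in\CC,
\end{equation}
was constructed in \cite[Section~3.2]{Ig1}, together with a MLR in which
\[
M=\begin{pmatrix}\lambda-f&-v_0/w_1\\ w_1/v_0&0\end{pmatrix},\qquad f=c-\frac{w_0}{w_1}-\frac{v_1}{v_0}.
\]
Here $\det T_2=1$ and $\tr T_2=\lambda^2-\langle f\rangle_2\lambda+O(1)$ as $\lambda\to\infty$. So $T_2$ has an eigenvalue $\lambda^2\big(1-\langle f\rangle_2\lambda^{-1}+\cdots\big)$. It is not separated, because $\langle f\rangle_2$ is nonconstant. By Theorem~\ref{tmain}, equation \eqref{two} has a rational conserved density of every sufficiently large order.

\subsection{Scalar examples}

Let $N=1$ and $F=F(u_{-q},\dots,u_q)$ with $q\ge1$. We recall a standard computation (see \cite{Yam}). A conserved density $\rho$ satisfies
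\[
0=\delta(\Dt\rho)=\Dt(\delta\rho)+\sum_k\sh^{-k}\big(\delta\rho\cdot\pd_{u_k}F\big).
\]
Let $\ord\rho=m>q$ and $\varphi=\pd_{u_m}\delta\rho\ne0$. Differentiating with respect to $u_{m+q}$ gives
\begin{equation}\label{top}
\varphi\cdot\sh^m(\pd_{u_q}F)+\sh^q\big(\varphi\cdot\pd_{u_{-q}}F\big)=0.
\end{equation}

If $F$ depends on exactly one of $u_q$ and $u_{-q}$, then \eqref{top} is impossible. By Theorem~\ref{tmain}, \emph{every autonomous MLR of such an equation is degenerate, whatever its size and class.}

An example is $\pd_tu=u_0(u_1-u_0)$, which has no conserved density of order greater than $1$. It has the MLR $M=\lambda u_0$, $U=u_0$, with $T_L=\lambda^Lu_0\cdots u_{L-1}$. This function is gauge invariant for large $L$. So the MLR is not fake, and no gauge transformation $G\in K_\Omega^\times$ removes $\lambda$.

Now consider the Bogoyavlensky lattice \cite{Bog}
\begin{equation}\label{bog}
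\pd_tu=u_0\sum_{i=1}^q(u_i-u_{-i}).
\end{equation}
Relation \eqref{top} becomes $u_m\varphi=u_q\sh^q(\varphi)$. Compare the total degrees of both sides in the variables $u_\ell$ with $q\mid\ell$. The functions $\varphi$ and $\sh^q(\varphi)$ have the same degree, so $q\mid m$. Thus every order greater than $q$ is a multiple of $q$. By Theorem~\ref{tmain}, \emph{for $q\ge2$, every nondegenerate autonomous MLR of \eqref{bog} has size $d\ge2\sqrt q$.} In particular, there is none of size $2$.

The usual linear problem for \eqref{bog} is
\[
\sh^{q+1}\psi=\lambda\,\sh^q\psi-u_q\psi,\qquad\quad\pd_t\psi=\sh^{q+1}\psi+(u_0+\dots+u_q)\psi.
\]
It gives a MLR of size $q+1$. This MLR is nondegenerate, since $T_1$ has the eigenvalue $\lambda(1-u_0\lambda^{-q-1}+\cdots)$. Hence $\gamma$ in the first assertion of Theorem~\ref{tmain} cannot be replaced by an integer smaller than $d-1$. The value $\lfloor d^2/4\rfloor$ is therefore optimal for $d=2$ and $d=3$. We do not know whether it is optimal for $d\ge4$.

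\end{document}
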